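\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amssymb,stmaryrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\iv}[2]{\llbracket #1,\,#2\rrbracket}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bs}{\breve{\mathbf{s}}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Cp}{\mathrm{Cap}_{\beta}}
\newcommand{\Ex}{\mathbb{E}_{\mathbf{s}}^{\beta}}

\begin{document}
\title[Metastability of Ising/Potts Models in All Dimensions]{Energy Barrier and Eyring--Kramers Law for Zero-field Ising and Potts Models in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Metropolis dynamics of the Ising and Potts models without external field on a fixed $d$-dimensional box or torus as the temperature tends to zero. Kim and Seo obtained the energy barrier, the Eyring--Kramers law and the Markov chain model reduction for $d=3$ and side lengths at least $2829$, and conjectured the corresponding results for $d\ge4$. We prove these conjectures for every $d$ and all side lengths at least $30$. On large lattices, the Eyring--Kramers prefactor is asymptotic to the number of sites divided by the number of lattice symmetries. We also find the next term of the prefactor, for all large three-dimensional lattices and for higher-dimensional ones that are not too elongated. Finally, we determine exactly the critical slab thickness in three dimensions, which was left open by Kim and Seo.
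\end{abstract}
\maketitle

\section{Introduction}

A stochastic system is metastable when it waits for a long time near one of several states and moves among them by rare transitions. Ferromagnetic spin systems at low temperature are basic examples; see the monographs \cite{BdH,OV}. For the Ising model with a small external field, the transition is triggered by a critical droplet \cite{BAC,BM,NS}. Without a field, an interface has to sweep across the whole lattice, and the saddle configurations form a large plateau.

\subsubsection*{Model without external field}
In two dimensions, Nardi and Zocca \cite{NZ} found the energy barrier between ground states, Bet, Gallo and Nardi \cite{BGN} described the gates, and Kim and Seo \cite{KS2} proved the Eyring--Kramers law. The closest work to ours is \cite{KS}, in which Kim and Seo treat the $K\times L\times M$ lattice with $2829\le K\le L\le M$. They leave three problems open.\footnote{Statements of \cite{KS} are numbered as in its arXiv version.}
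\begin{enumerate}
\item Prove a conjectured formula for the energy barrier when $d\ge4$ \cite[Remark 2.6]{KS}.
\item Extend the Eyring--Kramers law and the Markov chain model reduction to $d\ge4$ \cite[Remark 2.13]{KS}.
\item Find the least thickness $n_{K,L,M}$ of a slab that cannot be removed below the energy barrier. They show that $\lfloor K^{1/2}\rfloor\le n_{K,L,M}\le\lfloor K^{2/3}\rfloor$, and expect that $n_{K,L,M}\sim K^{1/2}$ and that it does not depend on $M$ \cite[Section 6]{KS}.
\end{enumerate}

\subsubsection*{Related results on graph layouts}
If only monotone paths are allowed, the Ising barrier is the cutwidth of the lattice. This was evaluated for open cubes by Nakano \cite{Nak}, and for two- and three-dimensional meshes in \cite{RSV}. The bisection width is a lower bound for the barrier, and it is known for all boxes \cite{AE} and tori \cite{AF}. It equals the conjectured barrier only when all sides, except possibly a shortest one, are odd. These results concern special cases of problem (1). The prefactor requires, in addition, knowledge of all the optimal paths.

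\subsubsection*{Main achievement}
We solve the three problems under both open and periodic boundary conditions. The central result is Theorem \ref{t_gate}: for most values of $n$, every optimal path passes from $n$ to $n+1$ changed spins along one explicit edge, up to symmetry. This gives the barrier and the leading term of the prefactor. The range of such $n$ is determined accurately enough to give the next term as well, which is new already for $d=3$. We do not treat side lengths below $30$, and we do not describe the dead-ends of the saddle plateau.

\subsubsection*{Method of proof}
The argument of \cite{KS} uses a list of all two-dimensional configurations below the barrier, and the lack of such a list is the obstacle to higher dimensions pointed out there. We need no list. A standard compression, as in \cite{BoL}, reduces the problem to down-sets. A variance inequality in the spirit of \cite{FKN} shows that a down-set of half volume and low energy is nearly a slab. An isoperimetric inequality of Bollob\'as--Leader type shows that it remains nearly a slab along an optimal path. Each floor then follows an optimal path in dimension $d-1$, and we conclude by induction. The decomposition into floors, and the idea of paying for monochromatic pillars with the energy of many floors, are taken from \cite[Section 8.1]{KS}.

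\section{Main Results}

\subsection{Models}
Write $\iv{a}{b}=[a,b]\cap\mathbb{Z}$. Fix $d\ge2$ and integers
\[
30\le K=K_1\le K_2\le\dots\le K_d\;,
\]
and let $\Lambda=\prod_{j=1}^d\iv{0}{K_j-1}$. We regard $\Lambda$ as a product of paths (open boundary conditions) or of cycles (periodic boundary conditions), and set $\vartheta=1$ or $\vartheta=2$, respectively. Let $\Lambda_j$ be the product of the first $j$ factors, and put
\[
N_j=K_1\cdots K_j\;,\qquad\gamma_j=N_0+\dots+N_{j-1}\;,\qquad\Gamma=\vartheta\gamma_d\;,
\]
with $N_0=1$ and $\gamma_0=0$. Since $\gamma_j\ge1+K\gamma_{j-1}$, we have
\begin{equation}\label{e_gamma}
\gamma_{j-1}<\frac{\gamma_j}{K}\qquad\text{and}\qquad\gamma_j<\frac{K}{K-1}N_{j-1}\;.
\end{equation}

Let $\Pi$ be the group of coordinate permutations that preserve the side lengths. Let $\G$ be the group generated by $\Pi$ and the graph automorphisms of the $d$ factors. Thus $|\G|=2^d|\Pi|$ in the open case, and $|\G|=2^d|\Pi||\Lambda|$ in the periodic case.

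\subsubsection*{Ising and Potts models and their dynamics}
Let $q\ge2$, $S=\iv{1}{q}$ and $\mathcal{X}=S^\Lambda$. The energy $H(\sigma)$ of $\sigma\in\mathcal{X}$ is the number of pairs of neighboring sites with different spins, and the Gibbs measure is $\mu_\beta(\sigma)=Z_\beta^{-1}e^{-\beta H(\sigma)}$. The ground states are the constant configurations $\s_a\equiv a$. We write $\mathcal{S}=\{\s_a:a\in S\}$ and $\bs=\mathcal{S}\setminus\{\s\}$. As $\beta\to\infty$, we have $Z_\beta\to q$ and $\mu_\beta(\mathcal{S})\to1$.

An \emph{edge} is a pair $\mathsf{e}=\{\sigma,\zeta\}$ of configurations that differ at exactly one site. Its \emph{height} is $H(\mathsf{e})=\max\{H(\sigma),H(\zeta)\}$. The Metropolis dynamics $\sigma_\beta(\cdot)$ jumps along edges at rate $r_\beta(\sigma,\zeta)=e^{-\beta[H(\zeta)-H(\sigma)]_+}$, so that
\[
\mu_\beta(\sigma)\,r_\beta(\sigma,\zeta)=Z_\beta^{-1}e^{-\beta H(\mathsf{e})}\;.
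\]
We write $\mathbb{P}_\sigma^\beta$ and $\mathbb{E}_\sigma^\beta$ for its law and expectation, and $\tau_{\mathcal{A}}$ for the hitting time of $\mathcal{A}$. The symbols $o_\beta$ and $O_\beta$ refer to $\beta\to\infty$ with $\Lambda$ and $q$ fixed. Throughout, $\s\ne\s'$ are ground states and $a\ne b$ are spins.

\subsection{Main results: energy landscape}

\subsubsection*{Energy barrier between ground states}
A \emph{path} is a finite sequence of configurations in which consecutive terms form an edge. It is a \emph{$c$-path} if $H\le c$ along it. The communication height $\Phi(\sigma,\zeta)$ is the least $c$ for which a $c$-path joins $\sigma$ and $\zeta$.

\begin{thm}\label{t_barrier}
We have $\Phi(\s,\s')=\Gamma=\vartheta\,(1+K_1+K_1K_2+\dots+K_1\cdots K_{d-1})$.
\end{thm}

\subsubsection*{Transition paths}
Order the sites by declaring $x\prec y$ if $x_j<y_j$ at the largest index $j$ where they differ. Let
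\[
L_z=\{x\in\Lambda:x\prec z\}\qquad\text{and}\qquad L_z^+=L_z\cup\{z\}\;.
\]
For $A\subseteq\Lambda$, let $\sigma_A^{a,b}$ equal $b$ on $A$ and $a$ elsewhere. The \emph{gateway} at $z$ is the set of edges
\[
\mathcal{G}_z^a=\big\{\,\{\sigma_{gL_z}^{a,b},\,\sigma_{gL_z^+}^{a,b}\}:g\in\G,\ b\ne a\,\big\}\;.
\]
With the integers $\ell_j=\ell_j(K_1,\dots,K_{j-1})$ of Definition \ref{d_ell}, the \emph{bulk} of $\Lambda$ is
\[
\mathcal{B}=\iv{1}{K_1-2}\times\prod_{j=2}^d\iv{\ell_j+2}{K_j-\ell_j-3}\;.
\]
Lemma \ref{l_ell} shows that $\mathcal{B}$ is non-empty and that $|\mathcal{B}|\ge(1-6dK^{-1/(d-1)})|\Lambda|$.

\begin{thm}\label{t_gate}
Let $a\in S$.
\begin{enumerate}
\item Every $\Gamma$-path from $\s_a$ to $\bs_a$ uses an edge of $\mathcal{G}_z^a$ for every $z\in\mathcal{B}$.
\item With probability $1-o_\beta(1)$, the dynamics started at $\s_a$ follows a $\Gamma$-path until it hits $\bs_a$.
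\end{enumerate}
\end{thm}

\subsubsection*{Critical thickness}
Consider the slab $R_m=\{x\in\Lambda:x_d<m\}$, and define
\[
n(\Lambda)=\min\{m\ge1:\Phi(\s_a,\sigma_{R_m}^{a,b})=\Gamma\}\;.
\]
For $d=3$ this is the number $n_{K,L,M}$ of \cite{KS}. For $j\ge3$, put
\[
\nu_j=\Big(\frac{K_1\cdots K_{j-2}}{(j-2)^{j-2}}\Big)^{1/(j-1)}\;.
\]
We call $\Lambda$ \emph{balanced} if $3(j-1)(\nu_j+2)\le K$ for all $j\in\iv{3}{d}$. Every three-dimensional lattice with $K\ge58$ is balanced. For fixed $d$, the lattice is balanced once $K_1\cdots K_{d-2}/K^{d-1}$ is small enough. This covers large lattices with bounded aspect ratios.

\begin{thm}\label{t_thick}
Let $d\ge3$.
\begin{enumerate}
\item If $d=3$, then $n(\Lambda)=\min\{m\ge1:m(m+1)\ge K+2\}$.
\item If $\Lambda$ is balanced, then $\nu_d-1<n(\Lambda)\le\nu_d+6$.
\end{enumerate}
\end{thm}

\subsection{Main results: Eyring--Kramers law and Markov chain model reduction}

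\subsubsection*{Eyring--Kramers law}
Define
\[
\kappa_0=\frac{|\Lambda|}{|\G|}=\begin{cases}1/(2^d|\Pi|)&\text{in the periodic case}\;,\\ K_1\cdots K_d/(2^d|\Pi|)&\text{in the open case}\;.\end{cases}
\]

\begin{thm}\label{t_EK}
There is a constant $\kappa=\kappa(\Lambda,q)>0$ such that
\begin{equation}\label{e_EK}
\Ex[\tau_{\s'}]=(q-1)\,\Ex[\tau_{\bs}]=(1+o_\beta(1))\,\kappa\,e^{\beta\Gamma}\;,
\end{equation}
and each of these hitting times, divided by its mean, converges in law to a unit exponential variable. The constant satisfies
\begin{equation}\label{e_first}
1-\frac{6d}{K^{1/(d-1)}}\le\frac{\kappa}{\kappa_0}\le1+\frac2K\;.
\end{equation}
If $\Lambda$ is balanced, then
\begin{equation}\label{e_second}
\Big|\,\frac{\kappa}{\kappa_0}-\prod_{j=3}^d\Big(1-\frac{2\nu_j}{K_j}\Big)\Big|\le\frac{8d}{K}\;.
\end{equation}
\end{thm}

\begin{rem}
We compare this with \cite{KS}.
\begin{enumerate}
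\item On the $K\times L\times M$ torus, $\kappa_0$ takes the values $1/8$, $1/16$ and $1/48$ found in \cite[Theorem 2.10]{KS}. Estimate \eqref{e_second} refines these limits to $\kappa=\kappa_0(1-2\sqrt K/M+O(1/K))$.
\item On the cubic torus of side $K$, we get $\kappa\to1/(2^dd!)$ as $K\to\infty$. For $d\ge3$, \eqref{e_second} shows that the exponent in \eqref{e_first} is optimal. For instance, if $d=4$, then
\[
\kappa=\tfrac1{384}\,(1-2^{1/3}K^{-1/3})(1-2K^{-1/2})+O(1/K)\;.
\]
\item For open boundary conditions, \cite[Theorem 11.1]{KS} states a limit for the prefactor multiplied by $KLM$. By \eqref{e_first}, it should be divided by $KLM$, in agreement with the heuristic count given there.
\end{enumerate}
\end{rem}

\subsubsection*{Markov chain model reduction and spectral gap}
Let $X_\beta(\cdot)$ be the trace on $\mathcal{S}$ of the process $t\mapsto\sigma_\beta(e^{\beta\Gamma}t)$, obtained by deleting the time spent outside $\mathcal{S}$. Let $\lambda_\beta$ be the spectral gap of $\sigma_\beta(\cdot)$, and $t_\beta^{\mathrm{mix}}(\epsilon)$ its total variation mixing time.

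\begin{thm}\label{t_MC}
The following hold as $\beta\to\infty$.
\begin{enumerate}
\item The process $X_\beta(\cdot)$ converges in law, in the Skorokhod topology, to the Markov chain on $\mathcal{S}$ with all jump rates equal to $1/\kappa$. For every $t>0$,
\[
\Ex\Big[\int_0^t\mathbf{1}\{\sigma_\beta(e^{\beta\Gamma}u)\notin\mathcal{S}\}\,du\Big]\to0\;.
\]
\item We have $e^{\beta\Gamma}\lambda_\beta\to q/\kappa$, and $\beta^{-1}\log t_\beta^{\mathrm{mix}}(\epsilon)\to\Gamma$ for $\epsilon\in(0,1/2)$.
\end{enumerate}
\end{thm}

\section{Outline of the Proof}

Here we reduce the probabilistic statements to a capacity estimate, following the potential-theoretic approach \cite{BL,BdH}. The later sections do not use the results deduced here. Sections \ref{s_can} and \ref{s_flat} develop the geometric tools. Theorem \ref{t_barrier} and part (1) of Theorem \ref{t_gate} are proved in Section \ref{s_barrier}, Theorem \ref{t_thick} in Section \ref{s_thick}, and the capacity estimate in Section \ref{s_cap}.

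For an edge $\mathsf{e}=\{\sigma,\zeta\}$, write $\nabla_{\mathsf{e}}f=|f(\sigma)-f(\zeta)|$. The Dirichlet form and the capacity are
\begin{gather*}
D_\beta(f)=Z_\beta^{-1}\sum_{\mathsf{e}}e^{-\beta H(\mathsf{e})}(\nabla_{\mathsf{e}}f)^2\;,\\
\Cp=\min\{D_\beta(f):f(\s)=1,\ f=0\text{ on }\bs\}\;.
\end{gather*}
The minimum does not depend on $\s$, and it is attained at $h_{\s}(\sigma)=\mathbb{P}_\sigma^\beta[\tau_{\s}<\tau_{\bs}]$. By \cite[Proposition 6.10]{BL}, every $\varphi:\mathcal{X}\to\mathbb{R}$ satisfies
\begin{equation}\label{e_green}
\Ex\Big[\int_0^{\tau_{\bs}}\varphi(\sigma_\beta(t))\,dt\Big]=\frac1{\Cp}\sum_{\sigma\in\mathcal{X}}\mu_\beta(\sigma)\,h_{\s}(\sigma)\,\varphi(\sigma)\;.
\end{equation}

\begin{thm}\label{t_cap}
The limit $\mathfrak{c}=\lim_{\beta\to\infty}Z_\beta e^{\beta\Gamma}\Cp$ exists in $(0,\infty)$. The constant $\kappa=(q-1)/\mathfrak{c}$ satisfies \eqref{e_first}, and also \eqref{e_second} if $\Lambda$ is balanced.
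\end{thm}

\begin{proof}[Proof of Theorem \ref{t_EK}]
The trace of $\sigma_\beta(\cdot)$ on $\mathcal{S}$ is a Markov chain, and by symmetry its jump rates have a common value $\rho_\beta$. Taking $\varphi=\mathbf{1}_{\mathcal{S}}$ in \eqref{e_green} gives
\begin{equation}\label{e_rho}
\rho_\beta=\frac{Z_\beta\Cp}{q-1}=\frac{1+o_\beta(1)}{\kappa}\,e^{-\beta\Gamma}\;.
\end{equation}
The times spent in $\mathcal{S}$ before $\tau_{\bs}$ and before $\tau_{\s'}$ are exponential, with rates $(q-1)\rho_\beta$ and $\rho_\beta$. Let $T$ and $T'$ be the mean times spent outside $\mathcal{S}$ before $\tau_{\bs}$ and before $\tau_{\s'}$. By \eqref{e_green}, $T\le\mu_\beta(\mathcal{X}\setminus\mathcal{S})/\Cp=o_\beta(e^{\beta\Gamma})$. Symmetry and the strong Markov property give $T'=T+\frac{q-2}{q-1}T'$, that is, $T'=(q-1)T$. This proves \eqref{e_EK} and the limit laws. The bounds on $\kappa$ are part of Theorem \ref{t_cap}.
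\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{t_gate}]
Let $\varphi(\sigma)$ be the total jump rate from $\sigma$ along edges of height above $\Gamma$. By \eqref{e_green} and Theorem \ref{t_cap}, the expected number of such jumps before $\tau_{\bs}$ is $O_\beta(e^{-\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_MC}]
Part (1) follows from \eqref{e_rho} and from the bound $\mathbb{P}_{\s}^\beta[\sigma_\beta(t)\notin\mathcal{S}]\le\mu_\beta(\mathcal{X}\setminus\mathcal{S})/\mu_\beta(\s)$, which holds by stationarity.

For part (2), recall that $\lambda_\beta$ is the minimum of $D_\beta(f)/\mathrm{Var}_{\mu_\beta}(f)$ over non-constant $f$. Since $\mathrm{Var}_{\mu_\beta}(h_{\s})\to(q-1)/q^2$, we have $\limsup e^{\beta\Gamma}\lambda_\beta\le q/\kappa$. Conversely, normalize $f$ so that $\sum_{\s}f(\s)=0$. Among the functions that agree with $f$ on $\mathcal{S}$, the harmonic extension $\sum_{\s}f(\s)h_{\s}$ has the least Dirichlet form. By symmetry and $\sum_{\s}h_{\s}=1$, the associated bilinear form satisfies $D_\beta(h_{\s},h_{\s'})=-\Cp/(q-1)$. Hence
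\[
D_\beta(f)\ge\frac{q\,\Cp}{q-1}\sum_{\s}f(\s)^2=\frac{1+o_\beta(1)}{\kappa}\,e^{-\beta\Gamma}\sum_{\s}f(\s)^2\;.
\]
By Lemma \ref{l_depth} below, each $\sigma\notin\mathcal{S}$ is joined to some ground state $\s$ by an $(H(\sigma)+\Gamma-1)$-path. The Cauchy--Schwarz inequality along this path gives
\[
\mu_\beta(\sigma)f(\sigma)^2\le2\mu_\beta(\sigma)f(\s)^2+O_\beta(e^{\beta(\Gamma-1)})\,D_\beta(f)\;.
\]
Therefore $\mathrm{Var}_{\mu_\beta}(f)\le\sum_\sigma\mu_\beta(\sigma)f(\sigma)^2\le(\kappa/q+o_\beta(1))\,e^{\beta\Gamma}D_\beta(f)$, uniformly in $f$. This proves the claim on $\lambda_\beta$. The claim on the mixing time follows from the standard bounds \cite[Chapter 20]{LP}
\[
\log\frac1{2\epsilon}\le\lambda_\beta\,t_\beta^{\mathrm{mix}}(\epsilon)\le\log\frac1{\epsilon\min_\sigma\mu_\beta(\sigma)}\;.\qedhere
\]
\end{proof}

\section{Canonical Configurations and Compression}\label{s_can}

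\subsection{Lines and floors}
For $A\subseteq\Lambda$, write $H(A)=H(\sigma_A^{a,b})$. In a \emph{path of sets}, consecutive terms differ by one site. Whenever a construction produces equal consecutive terms, we delete the repetitions.

An \emph{$i$-line} is a set of $K_i$ sites that differ only in the $i$-th coordinate. A line is \emph{mixed} for $A$ if it meets both $A$ and its complement. Let $E(A)$ be the total number of mixed lines. We call $A$ a \emph{down-set} if it meets every line in an initial segment. In that case $H(A)=\vartheta E(A)$. Reflecting the complement of a down-set $A$ in all coordinates gives a down-set $A^\dagger$ with $E(A^\dagger)=E(A)$ and $|A^\dagger|=|\Lambda|-|A|$. We use these notions in boxes of every dimension.

Let $\Lambda^{(i)}$ be the box obtained by omitting the $i$-th factor, and let $N^{(i)}=|\Lambda^{(i)}|$. Its side lengths, in increasing order, are at least $K_1,\dots,K_{d-1}$. The \emph{floors} of a down-set $A$ in direction $i$ are its sections $A_t\subseteq\Lambda^{(i)}$ at $x_i=t$. They are down-sets and decrease in $t$. There are $|A_0|-|A_{K_i-1}|$ mixed $i$-lines, so
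\begin{equation}\label{e_dec}
E(A)=|A_0|-|A_{K_i-1}|+\sum_{t=0}^{K_i-1}E(A_t)\;.
\end{equation}

\subsection{Canonical paths}
Call a site $z$ \emph{interior} if $1\le z_j\le K_j-2$ for all $j$. Every bulk site is interior.

\begin{lem}\label{l_can}
The sets $L_z$ and $L_z^+$ are down-sets with at most $N_{j-1}$ mixed $j$-lines, and with exactly $N_{j-1}$ if $1\le z_j\le K_j-2$. In particular, $H(L_z)=H(L_z^+)=\Gamma$ for interior $z$, and adding the sites in the order $\prec$ gives a $\Gamma$-path from $\s_a$ to $\s_b$.
\end{lem}

\begin{proof}
A $j$-line on which $(x_{j+1},\dots,x_d)\ne(z_{j+1},\dots,z_d)$ lies entirely before or entirely after $z$. Each of the other $N_{j-1}$ lines meets $L_z$ and $L_z^+$ in initial segments of length $z_j$ or $z_j+1$.
\end{proof}

The next lemma extends \cite[Proposition 6.13]{KS}, and the idea of its proof goes back to \cite{NZ}.

\begin{lem}\label{l_depth}
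Every $\sigma\in\mathcal{X}$ is joined to a ground state by an $(H(\sigma)+\Gamma-1)$-path.
\end{lem}

\begin{proof}
Overwrite the spins in the order $\prec$ with the spin at the origin. When $L_z$ has been overwritten, the energy along a line has increased by at most $\vartheta$, and it has not increased unless the line is mixed for $L_z$. It has not increased on the $d$-line through the origin either, because there the first spin has merely been copied onto the following sites. The total increase is at most $\vartheta(\gamma_d-1)$.
\end{proof}

\subsection{Compression}
Let $C_iA$ be obtained from $A$ by replacing its trace on each $i$-line by the initial segment of the same size. Put $C=C_d\circ\dots\circ C_1$.

\begin{lem}\label{l_comp}
The maps $C_i$ preserve cardinality and inclusion, and $CA$ is a down-set. Moreover, $H(C_iA)\le H(A)$. If equality holds, then each mixed $i$-line contributes exactly $\vartheta$ to $H(A)$, and the traces of $A$ on any two adjacent $i$-lines are nested.
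\end{lem}

\begin{proof}
The first assertion is clear. If $C_jA=A$ with $j\ne i$, then the size of the trace on an $i$-line is non-increasing in $x_j$, so $C_iA$ is also fixed by $C_j$. Hence $CA$ is a down-set. A mixed $i$-line contributes at least $\vartheta$ to $H(A)$ and exactly $\vartheta$ to $H(C_iA)$. The bonds between adjacent $i$-lines with traces $P$ and $Q$ contribute $|P\triangle Q|$ to $H(A)$ and $\big||P|-|Q|\big|$ to $H(C_iA)$. The remaining assertions follow.
\end{proof}

Fix $a\in S$ and let $A(\sigma)=\{x:\sigma(x)\ne a\}$. Then
\begin{equation}\label{e_red}
\vartheta E(CA(\sigma))\le H(A(\sigma))\le H(\sigma)\;,
\end{equation}
and $\sigma\mapsto CA(\sigma)$ sends paths to paths of down-sets. The following lemma allows us to undo the compression at a gateway.

\begin{lem}\label{l_rigid}
Let $z$ be interior and let $\mathcal{O}=\{(gL_z,gL_z^+):g\in\G\}$. Suppose that $A\subseteq A'$, that $H(A),H(A')\le\Gamma$, and that $(CA,CA')\in\mathcal{O}$. Then $(A,A')\in\mathcal{O}$.
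\end{lem}

\begin{proof}
It suffices to prove this with a single $C_i$ in place of $C$. Let $(C_iA,C_iA')=(gL_z,gL_z^+)$. By Lemma \ref{l_can}, equality holds in Lemma \ref{l_comp} for both $A$ and $A'$. Put $(B,B')=(g^{-1}A,g^{-1}A')$, and let $j$ be such that $g^{-1}$ maps $i$-lines to $j$-lines. On every $j$-line, $B$ and $B'$ have as many sites as $L_z$ and $L_z^+$, respectively.

The mixed $j$-lines are thus those with $(x_{j+1},\dots,x_d)=(z_{j+1},\dots,z_d)$. Index them by $y\in\Lambda_{j-1}$, which is a single point if $j=1$, and let $z'=(z_1,\dots,z_{j-1})$. The sets $\{y\succeq z'\}$ and $\{y\preceq z'\}$ are connected, and nested traces of equal size coincide. So $B$ has one and the same trace $P$, of size $z_j$, on all lines $y\succeq z'$. Likewise $B'$ has one trace $Q$, of size $z_j+1$, on all lines $y\preceq z'$. We have $P\subseteq Q$, and $B$ agrees with $B'$ off the line $z'$.

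In the periodic case, $P$ and $Q$ are non-empty proper arcs. In the open case, they are both initial or both final segments. In either case, an automorphism of the $j$-th factor maps $(\iv{0}{z_j-1},\iv{0}{z_j})$ to $(P,Q)$. It maps $(L_z,L_z^+)$ to $(B,B')$.
\end{proof}

\section{Flat Configurations}\label{s_flat}

\subsection{Isoperimetric inequality}
For $k\ge1$, define $I_k(0)=0$ and
\[
I_k(v)=\min_{r\in\iv{1}{k}}r\,N_{k-r}^{1/r}\,v^{1-1/r}\qquad(v>0)\;.
\]
This function is concave and non-decreasing on $[0,\infty)$, and it is non-decreasing in the side lengths. The term $r=1$ equals $N_{k-1}$. The $r$-th term is at least $rN_{k-1}(v/N_k)^{1-1/r}$, and $r4^{1/r}\ge4$ for all integers $r\ge1$. Hence $I_k(N_k/4)=N_{k-1}$, and
\begin{equation}\label{e_I}
N_{k-1}\min\{1,\,4v/N_k\}\le I_k(v)\le N_{k-1}\;.
\end{equation}
For equal side lengths, the next lemma is the inequality of Bollob\'as and Leader \cite{BoL}. We adapt their induction to unequal sides.

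\begin{lem}\label{l_iso}
Every down-set $B\subseteq\Lambda_k$ satisfies $E(B)\ge I_k(\min\{|B|,\,N_k-|B|\})$.
\end{lem}

\begin{proof}
The function $J_k(v)=I_k(\min\{v,N_k-v\})$ is concave on $[0,N_k]$, and $J_k\le I_k$. The case $k=1$ is trivial. Let $k\ge2$ and $v=|B|\in(0,N_k)$. Let $\alpha\le\alpha'$ be the sizes of the last and the first floor in direction $k$, and write $v=(K_k-\theta)\alpha+\theta\alpha'$ with $\theta\in(0,K_k)$. By \eqref{e_dec}, induction and concavity,
\[
E(B)\ge\Psi:=\alpha'-\alpha+(K_k-\theta)J_{k-1}(\alpha)+\theta J_{k-1}(\alpha')\;.
\]
Keep $v$ and $\theta$ fixed, and let $(\alpha,\alpha')$ range over the resulting segment of real pairs with $0\le\alpha\le\alpha'\le N_{k-1}$. Since $\Psi$ is concave, it suffices to show $\Psi\ge J_k(v)$ at the endpoints. There $\alpha=\alpha'$, $\alpha=0$ or $\alpha'=N_{k-1}$. Passing to complements leaves three cases. In the first two, $r$ denotes the index that attains $I_{k-1}(\alpha')$.

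If $\alpha=\alpha'=v/K_k\le N_{k-1}/2$, then $\Psi=r(N_{k-1-r}K_k)^{1/r}v^{1-1/r}\ge I_k(v)$.

If $\alpha=0$ and $\alpha'\le N_{k-1}/2$, then $\theta=v/\alpha'$, and the inequality of arithmetic and geometric means gives
\[
\Psi=\alpha'+rv\,(N_{k-1-r}/\alpha')^{1/r}\ge(r+1)(N_{k-1-r}\,v^r)^{1/(r+1)}\ge I_k(v)\;.
\]

If $\alpha=0$ and $\alpha'=yN_{k-1}$ with $y\in[1/2,1]$, then \eqref{e_I} gives $J_{k-1}(\alpha')\ge4y(1-y)N_{k-2}$. Thus $\Psi\ge yN_{k-1}+4(1-y)v/K_{k-1}$. This bound is affine in $y$. It equals $N_{k-1}$ at $y=1$ and is at least $2\sqrt{N_{k-2}v}$ at $y=1/2$. Both values are at least $I_k(v)$.
\end{proof}

\subsection{Thresholds}
Drilling a hole of cross-section $v$ through a slab of $n$ floors saves $v$ mixed lines, but it costs about $nI_{d-1}(v)$. This motivates the following definition.

\begin{defn}\label{d_ell}
For $j\ge2$, let $\ell_j$ be the least positive integer such that
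\[
\ell_j\,I_{j-1}(w)-w>\gamma_{j-1}
\]
for some integer $w\ge1$. Let $w_j$ be the least such $w$.
\end{defn}

\begin{lem}\label{l_ell}
The thresholds have the following properties.
\begin{enumerate}
\item For $j\ge2$, we have $\ell_j\le(K_j+11)/4$ and $w_j-1<N_{j-1}/4$. In particular, $2\ell_j+8\le\frac{29}{30}K_j$, and $\mathcal{B}\ne\emptyset$.
\item We have $\ell_2=3$, and $\ell_j\le2K_j^{1-1/(j-1)}$ for $j\ge3$. Moreover, $|\mathcal{B}|\ge(1-6dK^{-1/(d-1)})|\Lambda|$.
\item If $\Lambda$ is balanced and $j\ge3$, then $\ell_j\le\nu_j+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=j-1$, and recall that $\gamma_k<2N_{k-1}$.

(1) Take $w=\lceil K_k/4\rceil N_{k-1}$. Then $I_k(w)=N_{k-1}$, so $\ell_j\le\lceil K_k/4\rceil+2$. Since $I_k$ is constant on $[N_k/4,\infty)$, we have $w_j\le\lceil N_k/4\rceil$.

(2) We have $\ell_2=3$ because $I_1(w)=\gamma_1=1$. For $k\ge2$, take $w=N_{k-1}$. The $r$-th term of $I_k(w)$ is at least $rN_{k-1}K_j^{-(1-1/r)}$, so $I_k(w)\ge2N_{k-1}K_j^{-(1-1/k)}$. Thus $\ell_j\le\lceil\frac32K_j^{1-1/k}\rceil\le2K_j^{1-1/k}$. It follows that $(2\ell_j+4)/K_j\le5K^{-1/(d-1)}$ for $j\ge3$, and
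\[
1-\frac{|\mathcal{B}|}{|\Lambda|}\le\frac2{K_1}+\frac{10}{K_2}+\frac{5(d-2)}{K^{1/(d-1)}}\le\frac{6d}{K^{1/(d-1)}}\;.
\]

(3) Take $n=\lceil\nu_j\rceil+1$, $c=(k-1)n$ and $w=c^k$. As $\Lambda$ is balanced, $K\ge ec$. The $r$-th term of $I_k(w)$ is at least
\[
rc^{k-1}(K/c)^{k/r-1}\ge rc^{k-1}e^{k/r-1}\ge kc^{k-1}\;.
\]
Since $\nu_j\le K-1$, \eqref{e_gamma} gives $nI_k(w)-w\ge(k-1)^{k-1}n^k\ge N_{k-1}(1+1/\nu_j)>\gamma_k$.
\end{proof}

\subsection{Flat sets}
From here to the end of Section \ref{s_barrier}, write $\ell=\ell_d$, $w=w_d$, $I=I_{d-1}$ and $F_n(y)=nI(y)-y$. The function $F_\ell$ is concave, $F_\ell(0)=0$ and $F_\ell(w)>\gamma_{d-1}$. Hence $F_\ell>0$ on $(0,w]$.

Fix a direction $i$ and a down-set $A$. A floor $A_t$ is \emph{heavy} if $|A_t|>N^{(i)}/2$, and \emph{light} otherwise. Let $p$ be the number of heavy floors, and let
\[
u=N^{(i)}-|A_0|\qquad\text{and}\qquad v=|A_{K_i-1}|
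\]
be the numbers of empty and of full $i$-lines. Each of $p,u,v$ changes by at most one in a step of a path. Lemma \ref{l_iso} applies in $\Lambda^{(i)}$ with a profile that is at least $I$, so
\begin{equation}\label{e_floor}
E(A_t)\ge\begin{cases}I(N^{(i)}-|A_t|)\ge I(u)&\text{if }A_t\text{ is heavy}\;,\\ I(|A_t|)\ge I(v)&\text{if }A_t\text{ is light}\;.\end{cases}
\end{equation}

\begin{defn}
A down-set $A$ is \emph{$i$-flat} if $E(A)\le\gamma_d$, $\ell<p<K_i-\ell$ and $u,v<w$.
\end{defn}

\begin{lem}\label{l_flat}
Let $A$ be a down-set with $E(A)\le\gamma_d$, $\ell<p<K_i-\ell$ and $u,v\le w$.
\begin{enumerate}
\item The set $A$ is $i$-flat. Consequently, a path of down-sets with $E\le\gamma_d$ can leave the $i$-flat sets only from a set with $p=\ell+1$ or $p=K_i-\ell-1$.
\item Let $T$ be a set of floors outside which there are at least $\ell$ heavy and $\ell$ light floors; for example, a single floor. Then
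\[
\sum_{t\in T}E(A_t)\le E(A)-N^{(i)}\le\gamma_{d-1}\;.
\]
If the sum equals $\gamma_{d-1}$, then $K_i=K_d$ and every floor outside $T$ is empty or full.
\end{enumerate}
\end{lem}

\begin{proof}
We have $E(A)-N^{(i)}\le\gamma_d-N_{d-1}=\gamma_{d-1}$, with strict inequality if $K_i<K_d$. By \eqref{e_dec} and \eqref{e_floor},
\[
E(A)-N^{(i)}-\sum_{t\in T}E(A_t)=\sum_{t\notin T}E(A_t)-u-v\ge F_\ell(u)+F_\ell(v)\ge0\;.
\]
With $T=\emptyset$ this excludes $u=w$ and $v=w$, which proves (1). If the left-hand side vanishes, then $u=v=0$, and so $E(A_t)=0$ for all $t\notin T$. This proves (2).
\end{proof}

\begin{lem}\label{l_geom}
Let $A$ be $i$-flat.
\begin{enumerate}
\item We have $K_i\ge\frac{29}{30}K_d\ge2\ell+8$, and $A$ is not flat in any other direction.
\item If $p=\ell+1$, then $|A|<N_d/2-1$. If $p=K_i-\ell-1$, then $|A|>N_d/2+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{l_flat} with $T=\emptyset$ gives $N^{(i)}\le\gamma_d<\frac{30}{29}N_{d-1}$. This is the first bound on $K_i$, and the second is in Lemma \ref{l_ell}.

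If $K_i-p\ge\ell+2$, we may take $T=\{p,p+1\}$ and obtain $2I(|A_{p+1}|)\le\gamma_{d-1}\le\frac87N_{d-2}$. By \eqref{e_I}, and the same argument for the heavy floors,
\begin{equation}\label{e_seventh}
\begin{aligned}
|A_{p+1}|&\le N_{d-1}/7&&\text{if }K_i-p\ge\ell+2\;,\\
N^{(i)}-|A_{p-2}|&\le N_{d-1}/7&&\text{if }p\ge\ell+2\;.
\end{aligned}
\end{equation}
At least one of the two conditions holds. So one of $u,v$ is at most $N_{d-1}/7$, and the other is at most $w-1<N_{d-1}/4$. There are therefore at least $\frac{17}{28}N_{d-1}>\gamma_d/2$ mixed $i$-lines. This cannot happen in two directions, and (1) follows.

If $p=\ell+1$, then $12p+5\le3K_d+50\le5K_i-5$, because $K_d\ge30$. By \eqref{e_seventh},
\[
|A|\le N^{(i)}\Big(p+\frac12+\frac{K_i-p-1}7\Big)\le N^{(i)}\Big(\frac{K_i}2-\frac5{14}\Big)<\frac{N_d}2-1\;.
\]
If $p=K_i-\ell-1$, the same estimate applies to the complement of $A$.
\end{proof}

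\subsection{Sets of half volume}

\begin{prop}\label{p_half}
Every down-set $A$ with $|A|=\lfloor N_d/2\rfloor$ and $E(A)\le\gamma_d$ is flat in some direction.
\end{prop}

\begin{proof}
Let $\xi=|A|/N_d$, let $\chi_i$ be the fraction of $i$-lines that are mixed, and let $\chi=\sum_i\chi_i$. Since $E(A)\ge\chi N_{d-1}$,
\begin{equation}\label{e_chi}
\chi\le\frac{\gamma_d}{N_{d-1}}\le\frac{1-K^{-d}}{1-K^{-1}}\;,\qquad\text{while}\qquad4\xi(1-\xi)\ge1-N_d^{-2}\ge1-K^{-d}\;.
\end{equation}

We first select the direction. Under the uniform probability on $\Lambda$, take the orthogonal (Hoeffding) decomposition $\mathbf{1}_A=\sum_{J\subseteq\iv{1}{d}}f_J$. Here $f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. The sum $\sum_{J\ni i}\|f_J\|^2$ is the average variance of $\mathbf{1}_A$ on an $i$-line, so it is at most $\chi_i/4$. The number $\|f_{\{i\}}\|^2$ is the variance of the floor densities $\xi_t=|A_t|/N^{(i)}$, which lie in an interval of length $\chi_i$. Thus $\eta_i:=2\|f_{\{i\}}\|\le\chi_i$, and
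\[
\chi\ge4\sum_J|J|\,\|f_J\|^2\ge8\xi(1-\xi)-\sum_i\eta_i^2\ge8\xi(1-\xi)-\chi\max_i\eta_i\;.
\]
By \eqref{e_chi}, some direction $i$ satisfies $\chi_i\ge\eta_i\ge1-2/K$. We fix this direction.

From $\chi_iN^{(i)}\le\gamma_d$ and \eqref{e_gamma}, we get $N^{(i)}\le N_{d-1}/(1-3/K)$. Hence
\[
K_i\ge\Big(1-\frac3K\Big)K_d\qquad\text{and}\qquad u+v=(1-\chi_i)N^{(i)}\le\frac{2N_{d-1}}{K-3}\le\frac{N_{d-1}}4\;.
\]
Next,
\[
\Big|\frac p{K_i}-\xi\Big|\le\frac1{K_i}\sum_t\min\{\xi_t,1-\xi_t\}\le\frac2{K_i}\sum_t\xi_t(1-\xi_t)\le\frac{1-\eta_i^2}2\le\frac2K-\frac2{K^2}\;.
\]
As $|\xi-1/2|\le K^{-2}$, the number $n=\min\{p,K_i-p\}$ satisfies
\[
n\ge\frac{K_i}2\Big(1-\frac4K\Big)\ge\frac{K_d}2\Big(1-\frac7K\Big)\ge\frac{23}{60}K_d>\frac{K_d+11}4\ge\ell\;.
\]

It remains to show that $u,v<w$. We have $F_n(w)>\gamma_{d-1}$ and
\[
F_n(N_{d-1}/4)=N_{d-2}(n-K_{d-1}/4)>2N_{d-2}>\gamma_{d-1}\;.
\]
By concavity, $F_n\ge0$ on $[0,N_{d-1}/4]$ and $F_n>\gamma_{d-1}$ on $[w,N_{d-1}/4]$. On the other hand, \eqref{e_dec} and \eqref{e_floor} give $F_n(u)+F_n(v)\le E(A)-N^{(i)}\le\gamma_{d-1}$. Therefore $u,v<w$.
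\end{proof}

\section{Energy Barrier between Ground States}\label{s_barrier}

The following proposition is the version of Theorem \ref{t_gate} for down-sets. We include the trivial case $d=1$, with $\mathcal{B}=\iv{1}{K_1-2}$, as the base of an induction.

\begin{prop}\label{p_main}
Let $d\ge1$ and $z\in\mathcal{B}$. Every path of down-sets from $\emptyset$ to $\Lambda$ with $E\le\gamma_d$ contains a step between $\pi L_z$ and $\pi L_z^+$ for some $\pi\in\Pi$.
\end{prop}

We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{t_barrier} and part (1) of Theorem \ref{t_gate}]
Take a $\Gamma$-path from $\s_a$ to $\bs_a$, and let $z\in\mathcal{B}$. By \eqref{e_red}, Proposition \ref{p_main} applies to its image under $\sigma\mapsto CA(\sigma)$. By Lemma \ref{l_rigid}, the original path has an edge $\{\sigma,\zeta\}$ with $A(\sigma)=gL_z$ and $A(\zeta)=gL_z^+$ for some $g\in\G$. The boundaries of these sets already carry energy $\Gamma$. So $\sigma$ and $\zeta$ are constant on the connected sets $gL_z$ and $gL_z^+$, respectively. They agree on $gL_z\ne\emptyset$, and hence $\{\sigma,\zeta\}\in\mathcal{G}_z^a$.

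Since $\mathcal{B}\ne\emptyset$, every such path reaches energy $\Gamma$. With Lemma \ref{l_can}, this proves Theorem \ref{t_barrier}.
\end{proof}

\subsection{Crossing a floor}

\begin{lem}\label{l_ext}
A down-set $B\subseteq\Lambda_k$ with $E(B)\le\gamma_k/2$ is joined by a path of down-sets with $E<\gamma_k$ to $\emptyset$ if $|B|\le N_k/2$, and to $\Lambda_k$ if $|B|\ge N_k/2$.
\end{lem}

\begin{proof}
Using $\dagger$, we may assume that $|B|\le N_k/2$. Then $E(B)\ge2|B|/K_k$, by Lemma \ref{l_iso} and \eqref{e_I}. Consider the sets $B\cap L_z$ with $z\in\Lambda_k$. A mixed line of $B\cap L_z$ is either mixed for $B$, or contained in $B$ and mixed for $L_z$. There are at most $|B|/K_k$ lines of the second kind in direction $k$, and at most $\gamma_{k-1}$ in the other directions together. So $E(B\cap L_z)\le\frac32E(B)+\gamma_{k-1}<\gamma_k$.
\end{proof}

\begin{lem}\label{l_cross}
Assume Proposition \ref{p_main} in dimension $d-1$. Consider a path of $i$-flat sets along which $p$ takes both values $t-1$ and $t+2$. Then $K_i=K_d$. Moreover, for every $z=(z',t)$ with $z'$ in the bulk of $\Lambda_{d-1}$, the path contains a step between $\pi L_z$ and $\pi L_z^+$ for some $\pi\in\Pi$.
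\end{lem}

\begin{proof}
Flatness gives $\ell+2\le t\le K_i-\ell-3$. Looking at the steps where $p$ changes, we find sets $A'$ and $A''$ on the path such that
\[
p(A')=t-1\;,\quad|A'_{t-1}|=\lfloor N^{(i)}/2\rfloor\;,\qquad p(A'')=t+2\;,\quad|A''_{t+1}|=\lfloor N^{(i)}/2\rfloor+1\;.
\]
By \eqref{e_floor} and \eqref{e_I}, both $E(A'_{t-1})$ and $E(A''_{t+1})$ are at least $N_{d-2}$. Apply Lemma \ref{l_flat} to $A'$ with $T=\{t-1,t\}$, and to $A''$ with $T=\{t,t+1\}$. This gives
\[
E(A'_t),\ E(A''_t)\le\gamma_{d-1}-N_{d-2}=\gamma_{d-2}\le\gamma_{d-1}/2\;.
\]

Let $\gamma^{(i)}\ge\gamma_{d-1}$ be the number $\gamma_{d-1}$ computed for the box $\Lambda^{(i)}$. Between $A'$ and $A''$, the $t$-th floor follows a path of down-sets in $\Lambda^{(i)}$, and $E\le\gamma_{d-1}$ along it by Lemma \ref{l_flat}. The floor $A'_t$ is light and $A''_t$ is heavy. So Lemma \ref{l_ext} extends this path to one from $\emptyset$ to $\Lambda^{(i)}$, by adding only sets with $E<\gamma^{(i)}$.

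Let $z'$ be in the bulk of $\Lambda^{(i)}$, which is non-empty. By assumption, the extended path contains a step between $\pi'L_{z'}$ and $\pi'L_{z'}^+$, where $\pi'$ permutes equal sides of $\Lambda^{(i)}$. Both sets have $E=\gamma^{(i)}$, so this step is not in the added parts. We now apply Lemma \ref{l_flat} with $T=\{t\}$ at both ends of the corresponding step in $\Lambda$. It shows that $K_i=K_d$ and that all other floors are empty or full. Since floors are nested, those below $t$ are full and those above $t$ are empty. The boxes $\Lambda^{(i)}$ and $\Lambda_{d-1}$ now have the same sides, and the step has the asserted form.
\end{proof}

\subsection{Proof of Proposition \ref{p_main}}

\begin{proof}
Let $d\ge2$, and assume the proposition in dimension $d-1$. Call a set \emph{low} if it is $\emptyset$, or if it is $i$-flat with $p=\ell+1$ for some $i$. Call it \emph{high} if it is $\Lambda$, or if it is $i$-flat with $p=K_i-\ell-1$ for some $i$. By Lemma \ref{l_geom}, low sets have fewer than $\lfloor N_d/2\rfloor$ sites and high sets have more.

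Take the sub-path that ends at the first high set and starts at the last low set before it. None of its inner terms is low or high. One of them has $\lfloor N_d/2\rfloor$ sites, and by Proposition \ref{p_half} it is $i$-flat for some $i$. By part (1) of Lemma \ref{l_flat}, applied forward and backward, the whole sub-path is $i$-flat, including its ends. The sets $\emptyset$ and $\Lambda$ are not flat, and the flat direction is unique. Hence, in direction $i$, the number $p$ runs from $\ell+1$ to $K_i-\ell-1$.

Lemma \ref{l_cross} therefore applies to every $t\in\iv{\ell+2}{K_i-\ell-3}$. This range is non-empty by Lemma \ref{l_geom}. We conclude that $K_i=K_d$, and that the required step occurs for every $z=(z',t)\in\mathcal{B}$.
\end{proof}

\section{Critical Thickness}\label{s_thick}

\subsection{Removing thin slabs}
For $j\ge2$, call an integer $m$ with $1\le m<K_j/2$ \emph{$j$-removable} if $\Lambda_{j-1}\times\iv{0}{m-1}$ is joined to $\emptyset$ by a path of down-sets in $\Lambda_j$ with $E<\gamma_j$. Part (2) of the next lemma is implicit in the proof of \cite[Proposition 6.14]{KS}, whose construction we generalize.

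\begin{lem}\label{l_remove}
An integer $m\ge1$ is $j$-removable in each of the following cases:
\begin{enumerate}
\item $m=1$;
\item $j=3$ and $m(m+1)\le K+1$;
\item $j\ge3$, $\Lambda$ is balanced and $m\le\nu_j-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=j-1$. Let $(D_n)_{n=0}^{N_k}$ be an increasing sequence of down-sets in $\Lambda_k$ with $|D_n|=n$. We pass from $D_n^\dagger\times\iv{0}{m-1}$ to $D_{n+1}^\dagger\times\iv{0}{m-1}$ by deleting one column from the top. When $s\in\iv{1}{m}$ sites of this column remain, \eqref{e_dec} gives
\[
E=N_k-n+sE(D_n)+(m-s)E(D_{n+1})\;.
\]
This is at most $N_k+mE(D_n)-n$ if $E(D_{n+1})\le E(D_n)$, and at most $N_k+mE(D_{n+1})-(n+1)$ otherwise. It thus suffices to choose the sequence so that
\begin{equation}\label{e_chain}
mE(D_n)-n<\gamma_k\qquad\text{for all }n\;.
\end{equation}

(1) Add the sites in the order $\prec$ and use Lemma \ref{l_can}.

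(2) Grow through the rectangles of sizes $r\times r$ and $r\times(r+1)$ up to $K\times K$, and then continue row by row. Then $E(D_n)<2\sqrt n+1$, so $mE(D_n)-n<m+m^2\le\gamma_2$.

(3) Let the sequence pass through the boxes $Q_r=\Lambda_k\cap[0,r)^k$, and suppose that $Q_r\subseteq D_n\subseteq Q_{r+1}$. If $r<K$, put $y=r+1$. Then $E(D_n)\le ky^{k-1}$ and $n\ge r^k\ge y^k-ky^{k-1}$. Maximizing over $y$ gives
\[
mE(D_n)-n\le(m+1)ky^{k-1}-y^k\le(k-1)^{k-1}(m+1)^k\le N_{k-1}<\gamma_k\;.
\]
If $r\ge K$, every line that meets $Q_{r+1}$ has at least $K$ sites in it. Also, $|Q_{r+1}|\le(1+1/K)^k|Q_r|\le en$. Since $emk\le K$, we get $mE(D_n)\le emkn/K\le n$. This proves \eqref{e_chain}.
\end{proof}

\subsection{Proof of Theorem \ref{t_thick}}

\begin{proof}
The lower bounds on $n(\Lambda)$ follow from Lemma \ref{l_remove}. By Lemma \ref{l_can} and \eqref{e_red}, to prove $n(\Lambda)\le m$ it suffices to show that no path of down-sets with $E<\gamma_d$ leads from $R_m$ to $\emptyset$. All floors below are taken in direction $d$.

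For part (2), take $m=\ell_d+4\le\nu_d+6$. By Lemma \ref{l_ell}, $m\le K_d-\ell_d-4$, so $R_m$ is $d$-flat. A path as above would remain $d$-flat until $p$ equals $\ell_d+1$ or $K_d-\ell_d-1$. By then $p$ has changed by at least three. Lemma \ref{l_cross} then gives a set with $E=\gamma_d$ on the path, a contradiction.

For part (1), let $m$ be the least positive integer with $m(m+1)\ge K+2$, so that $2\le m\le K/2$. Choose an integer $n_0\in(K^2/4,\,K^2/4+2]$ that is not divisible by $K$. We claim that every down-set $B\subseteq\Lambda_2$ of size $n_0$ has $E(B)>K$. If all lines in one direction are mixed, then either there are more than $K$ of them, or a line in the other direction is mixed because $K\nmid n_0$. Otherwise, two crossing lines are both empty or both full. Then $B$ or $B^\dagger$ contains no full line, so $E(B)$ is the sum of the sizes of its two projections, and $E(B)\ge2\sqrt{n_0}>K$. This proves the claim, and by $\dagger$ it also holds for size $N_2-n_0$.

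Put $w=m(m-1)+1$. We show by induction along any path from $R_m$ with $E<\gamma_3$ that $p=m$, that $u,v<w$, and that every floor has $E\le K$. Suppose that this holds up to some time. By the claim, each floor has so far differed from its initial state in fewer than $n_0<N_2/2$ sites. So the next set $A$ has $p=m$ and $u,v\le w$. For $0\le y\le w$ we have $I_2(y)=2\sqrt y$ and $(m-1)I_2(y)\ge y$. By \eqref{e_dec} and \eqref{e_floor}, every floor therefore satisfies $E(A_t)\le E(A)-N_2\le K$. If $u=w$ or $v=w$, then at least $m$ floors on the corresponding side have $E\ge\lceil2\sqrt w\rceil=2m$, and so
\[
E(A)-N_2\ge2m^2-w=m(m+1)-1\ge K+1\;.
\]
This contradicts $E(A)<\gamma_3$ and completes the induction. In particular, the path never reaches $\emptyset$.
\end{proof}

\section{Capacity Estimate}\label{s_cap}

We fix $a\in S$ and prove Theorem \ref{t_cap}.

\subsection{Limiting variational problem}
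Let $\mathcal{F}$ be the set of functions $f:\mathcal{X}\to[0,1]$ such that $f(\s_a)=1$, $f=0$ on $\bs_a$, and $\nabla_{\mathsf{e}}f=0$ whenever $H(\mathsf{e})<\Gamma$. Define
\[
\mathcal{D}(f)=\sum_{\mathsf{e}:\,H(\mathsf{e})=\Gamma}(\nabla_{\mathsf{e}}f)^2\qquad\text{and}\qquad\mathfrak{c}=\min_{f\in\mathcal{F}}\mathcal{D}(f)\;.
\]
By Theorem \ref{t_barrier}, $\mathcal{F}\ne\emptyset$ and $\mathfrak{c}>0$. The following reduction is standard; compare \cite[Chapter 16]{BdH}.

\begin{lem}\label{l_limit}
We have $Z_\beta e^{\beta\Gamma}\Cp\to\mathfrak{c}$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
In the form $Z_\beta e^{\beta\Gamma}D_\beta$, an edge has weight $e^{\beta(\Gamma-H(\mathsf{e}))}$. Testing with a minimizer of $\mathcal{D}$ shows that the upper limit is at most $\mathfrak{c}$. The weights of the edges of height below $\Gamma$ diverge, so every limit point $f$ of $h_{\s_a}$ lies in $\mathcal{F}$. Along the corresponding subsequence, $Z_\beta e^{\beta\Gamma}\Cp\ge\mathcal{D}(h_{\s_a})\to\mathcal{D}(f)\ge\mathfrak{c}$.
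\end{proof}

Put $\kappa=(q-1)/\mathfrak{c}$. We bound it by the cutset argument of Nash-Williams and by averaging over paths, two classical tools for electrical networks \cite[Chapter 2]{LyP}.

\subsection{Construction of test function}

\begin{prop}\label{p_lower}
We have $\kappa\ge|\mathcal{B}|/|\G|$.
\end{prop}

\begin{proof}
For $z\in\mathcal{B}$, let $f_z$ be the indicator of the configurations that can be reached from $\s_a$ by a $\Gamma$-path using no edge of $\mathcal{G}_z^a$. Among the edges of height at most $\Gamma$, it can vary only along those of $\mathcal{G}_z^a$, which have height $\Gamma$. By part (1) of Theorem \ref{t_gate}, $f_z\in\mathcal{F}$. The gateways are disjoint, because an edge of $\mathcal{G}_z^a$ determines $|L_z|$. Each has at most $(q-1)|\G|$ edges. Hence $f=|\mathcal{B}|^{-1}\sum_{z\in\mathcal{B}}f_z$ belongs to $\mathcal{F}$ and satisfies $\mathcal{D}(f)\le(q-1)|\G|/|\mathcal{B}|$.
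\end{proof}

\subsection{Averaging over symmetries}

\begin{prop}\label{p_upper}
If $m_j$ is $j$-removable for each $j\in\iv{2}{d}$, then
\[
\kappa\le\frac{K_1+2}{|\G|}\prod_{j=2}^d(K_j-2m_j)\;.
\]
\end{prop}

\begin{proof}
Let $\mathcal{Z}=\iv{0}{K_1-1}\times\prod_{j=2}^d\iv{m_j}{K_j-m_j-1}$. We construct a path of down-sets from $\emptyset$ to $\Lambda$ with $E\le\gamma_d$, in which every step touching the level $\gamma_d$ goes from $L_z$ to $L_z^+$ for some $z\in\mathcal{Z}$ and occurs only once. In dimension one, add the sites in order. In dimension $j$, first reach the slab of thickness $m_j$ with $E<\gamma_j$. Then fill the floors $t=m_j,\dots,K_j-m_j-1$ one after another, using the path of dimension $j-1$. During this stage $E(A)=N_{j-1}+E(A_t)$. Finish with the image of the first stage under $\dagger$, run backward.

For $z\in\mathcal{Z}$, let $s_z$ be the number of $g\in\G$ that fix both $L_z$ and $L_z^+$. By Lemma \ref{l_can}, $L_z$ has different numbers of mixed lines in different directions. So such a $g$ acts on each factor separately. On the $j$-th factor it fixes $z_j$ and preserves $\iv{0}{z_j-1}$, and hence it is the identity there if $1\le z_j\le K_j-2$. Thus $s_z=1$ unless $z_1\in\{0,K_1-1\}$, in which case $s_z\le2$. It follows that
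\[
\Sigma:=\sum_{z\in\mathcal{Z}}s_z\le(K_1+2)\prod_{j=2}^d(K_j-2m_j)\;.
\]

Let $f\in\mathcal{F}$, $g\in\G$ and $b\ne a$. The map $A\mapsto\sigma_{gA}^{a,b}$ turns our path into a $\Gamma$-path from $\s_a$ to $\s_b$. Along it, $f$ can vary only on the edges $\mathsf{e}(g,b,z)=\{\sigma_{gL_z}^{a,b},\sigma_{gL_z^+}^{a,b}\}$ with $z\in\mathcal{Z}$. By the Cauchy--Schwarz inequality,
\[
1\le\Big(\sum_{z\in\mathcal{Z}}\nabla_{\mathsf{e}(g,b,z)}f\Big)^2\le\Sigma\sum_{z\in\mathcal{Z}}\frac{(\nabla_{\mathsf{e}(g,b,z)}f)^2}{s_z}\;.
\]
Sum over $g$ and $b$. Each edge that occurs has height at most $\Gamma$, determines $z$ and $b$, and arises from exactly $s_z$ elements $g$. Therefore $(q-1)|\G|\le\Sigma\,\mathcal{D}(f)$, which gives $\kappa\le\Sigma/|\G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_cap}]
The limit exists by Lemma \ref{l_limit}. The lower bound in \eqref{e_first} follows from Proposition \ref{p_lower} and Lemma \ref{l_ell}. The upper bound follows from Proposition \ref{p_upper} with all $m_j=1$.

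Now let $\Lambda$ be balanced and $j\ge3$. Then $K\ge6(j-1)$, so $\nu_j^{j-1}\ge6^{j-2}$ and $\nu_j\ge2$. By Lemma \ref{l_remove}, we may take $m_2=1$ and $m_j=\lfloor\nu_j\rfloor-1>\nu_j-2$. By Lemma \ref{l_ell}, $\ell_j\le\nu_j+2$. Propositions \ref{p_lower} and \ref{p_upper} give
\[
\Big(1-\frac2{K_1}\Big)\Big(1-\frac{10}{K_2}\Big)\prod_{j=3}^d\Big(1-\frac{2\nu_j+8}{K_j}\Big)\le\frac\kappa{\kappa_0}\le\Big(1+\frac2{K_1}\Big)\prod_{j=3}^d\Big(1-\frac{2\nu_j-4}{K_j}\Big)\;.
\]
All factors except $1+2/K_1$ lie in $[0,1]$. So each side differs from $\prod_{j=3}^d(1-2\nu_j/K_j)$ by at most $(12+8(d-2))/K\le8d/K$. This proves \eqref{e_second}.
\end{proof}

\end{document}
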